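# Phase build-up, phase trapping and Heisenberg scaling in a Bragg spectroscopic interferometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Rist and Ruostekoski found in simulations with 100 atoms that homodyne monitoring of Bragg beams creates a relative phase between two independent Bose–Einstein condensates, and that this phase then either runs or is trapped. We treat their model analytically, for any atom number $N$ and without Gaussian or mean-field approximations. From any initial state, the mean number of atoms left outside a single coherent condensate at long times is bounded independently of $N$. We obtain the build-up time from matching upper and lower bounds, and show that the running phase is lost above a critical atom number. We also prove that the original detection scheme is limited to shot-noise scaling. If one detected quadrature is changed and the light shift is cancelled, ideal photocurrents alone reach Heisenberg scaling throughout the running regime.

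## 1. Introduction

Two independently prepared Bose–Einstein condensates (BECs) acquire a relative phase when they are observed [1–3]. Saba *et al.* [4] measured this phase optically, by recording the intensity of Bragg beams that linked two separated condensates. Lee, Rist and Ruostekoski [5] modelled the experiment as a continuous homodyne measurement. Their simulations showed a rapid growth of coherence, followed by a running or a trapped phase. They reported no significant dependence on atom number, described trapping by a condition that omits the light scattering, and suggested applications in quantum-enhanced interferometry.

Monitored collective spins have since been studied extensively. Their conditional fluctuations are usually calculated in a Gaussian approximation [6–8], which presupposes the localized phase whose origin is at issue here. Collapse onto coherent states has been derived exactly for an isotropic measurement of all three spin components [9], but the Bragg photocurrents measure only two. Oscillating and stationary regimes are familiar from boundary time crystals [10], for which mean-field theory is exact as $N\to\infty$ at fixed time [11]. For the sensitivity of those systems [12], $N^2$ scaling has been derived analytically in the strong-drive limit [13], and a semiclassical theory exists at finite drive [14]. Conditions for homodyne detection to be optimal are also known [15]. These works leave open the question raised by [5]: *how quickly and how completely do the photocurrents create a phase, and can they resolve it below the shot noise?*

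Here we answer this question by bounds that hold at finite $N$. Our main result, equation (11), limits the number of uncondensed atoms for every initial state, time and detection efficiency. Let $\Gamma$ be the scattering rate and $\omega$ the single-atom precession frequency. We show that the phase is established in a time of order
$$\max\{(\Gamma N^2)^{-1},\,(\Gamma N^2\omega^2)^{-1/3}\}$$
when $N\gg1$ and $\omega\gg\sqrt N\,\Gamma$. Its subsequent oscillation is overdamped when $N+1>2\omega/\Gamma$. The Fisher information of a two-pulse interferometer is $O(N)$ with the detection of [5], but of order $N^2$ with a different quadrature, without feedback or atom counting.

Section 2 recalls the model. In section 3 we derive a closed inequality for the conditional fluctuations. Section 4 contains the results and their derivations, and section 5 discusses their scope.

## 2. Model and effective Hamiltonian

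In the model of [5], $N$ atoms occupy a mode $b$, outcoupled from the left condensate, and the mode $c$ of the right condensate. The energy offset is $\delta\mu=\hbar\omega_0$. The Bragg beams have real Rabi frequencies $\Omega_{1,2}$ and detuning $\Delta$, and
$$H_A=\delta\mu\,c^\dagger c+\hbar\Delta\,e^\dagger e,\qquad e=(\Omega_1c+\Omega_2b)/\Delta. \tag{1}$$
Scattering into the two beams is described by $\sqrt\gamma\,c^\dagger e$ and $\sqrt\gamma\,b^\dagger e$. We take the two rates to be equal, as in the simulations of [5].

Write $(\Omega_1,\Omega_2)=\Omega(\cos\vartheta,\sin\vartheta)$. The bright and dark modes $a_+=c\cos\vartheta+b\sin\vartheta$ and $a_-=c\sin\vartheta-b\cos\vartheta$ define a spin $j=N/2$ through
$$J_z=\tfrac12(a_+^\dagger a_+-a_-^\dagger a_-),\qquad J_-=J_x-iJ_y=a_-^\dagger a_+ .$$
Half the population difference is $J_{\rm p}=J_x\sin2\vartheta+J_z\cos2\vartheta$, and $J_y=i(c^\dagger b-b^\dagger c)/2$. Up to a constant,
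$$H_A=\hbar\,\boldsymbol\omega\cdot\mathbf J,\qquad \boldsymbol\omega=\left(\omega_0\sin2\vartheta,\;0,\;\omega_0\cos2\vartheta+\Omega^2/\Delta\right). \tag{2}$$
We assume $\omega=|\boldsymbol\omega|>0$ and define
$$\Gamma=\gamma\Omega^2/\Delta^2,\qquad R=(N+1)/2,\qquad \kappa=\Gamma R .$$

Let $\mathbf m=\langle\mathbf J\rangle$. The one-body density matrix has eigenvalues $j\pm|\mathbf m|$, so $n_{\rm ex}=j-|\mathbf m|$ atoms lie outside the most occupied orbital. This number controls the phase coherence $g=|\langle c^\dagger b\rangle|/\sqrt{N_bN_c}$ used in [5], where $N_{b,c}$ are the mean populations:
$$1-g^2=\frac{n_{\rm ex}(N-n_{\rm ex})}{N_bN_c}. \tag{3}$$

## 3. Continuous homodyne measurement

Real orthogonal combinations of the two photocurrents are again homodyne currents. We choose those with scattering operators $\sqrt\Gamma a_\pm^\dagger a_+$. After dropping a constant that only offsets one current, these are $L_1=\sqrt\Gamma J_z$ and $L_2=\sqrt\Gamma J_-$. For detection efficiency $0<\eta\le1$, the conditional state obeys [16]
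$$d\rho=\mathcal L\rho\,dt+\sqrt\eta\sum_{l=1,2}\left(L_l\rho+\rho L_l^\dagger-\langle L_l+L_l^\dagger\rangle\rho\right)dW_l . \tag{4}$$
Here $\mathcal L$ is the Lindblad generator built from $H_A$, $L_1$ and $L_2$, and the $W_l$ are independent Wiener processes. Reference [5] has $\eta=1$. The currents measure $J_x$ and $J_z$, but not $J_y$. We write $\mathbb E$ for the average over measurement records.

For a unit vector $\mathbf r$ and $X=\mathbf r\cdot\mathbf J$, the spin commutators give
$$\mathcal L^\dagger X=\mathbf r\cdot(\boldsymbol\omega\times\mathbf J)+\Gamma\left[\tfrac12\{J_z,X\}-j(j+1)r_z-X\right], \tag{5}$$
$$\sum_l[L_l^\dagger,X][X,L_l]=\Gamma\left[j(j+1)-X^2+r_zX\right]\le\Gamma R^2 . \tag{6}$$
Let $C$ be the symmetrized conditional covariance matrix of $\mathbf J$. Put $\beta=\mathbf r\cdot\mathbf m$, $\beta'=\mathbf r\cdot(\mathbf e_y\times\mathbf m)$ and $\xi=X-\beta$. Equation (4) gives
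$$d\langle X\rangle=\langle\mathcal L^\dagger X\rangle dt+\sqrt{\eta\Gamma}\left[2C_{rz}\,dW_1+(2C_{rx}+\beta')\,dW_2\right]. \tag{7}$$

By Itô's rule, the drift of $C_{rr}$ is $\langle\{\xi,\mathcal L^\dagger X\}\rangle$, plus the mean of (6), minus the squared noise coefficients in (7). We use $\{\xi,\{J_z,\xi\}\}=4\xi J_z\xi+J_z-r_zX$. Apart from the rotation generated by $H_A$, the drift is then $\Gamma$ times
$$2\langle\xi J_z\xi\rangle-3C_{rr}-\beta^2+j(j+1)+\tfrac12(m_z+r_z\beta)+2\beta C_{rz}-4\eta C_{rz}^2-\eta(2C_{rx}+\beta')^2 . \tag{8}$$

The only third moment in (8) satisfies $\langle\xi J_z\xi\rangle\le jC_{rr}$, so it need not be truncated. We also have
$$2\beta C_{rz}\le2\eta C_{rz}^2+\frac{\beta^2}{2\eta},\qquad (2C_{rx}+\beta')^2\ge2C_{rx}^2-\beta'^2,\qquad \beta^2+\beta'^2\le j^2 .$$
The last inequality holds because $\mathbf m$ and $\mathbf e_y\times\mathbf m$ are orthogonal and have length at most $j$. Hence (8) is at most
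$$2RC_{rr}+2R^2/\eta-2\eta\,(C_{rx}^2+C_{rz}^2).$$

Let $\Pi$ project onto the measured $xz$ plane, and let $A\mathbf r=\boldsymbol\omega\times\mathbf r$. Since $\mathbb E[C\Pi C]\ge(\mathbb EC)\Pi(\mathbb EC)$, the matrix $p=\eta\,\mathbb EC/R$ obeys
$$\dot p\le Ap+pA^{\mathsf T}+2\kappa\,(p+1-p\Pi p) \tag{9}$$
in the sense of quadratic forms. This Riccati inequality holds for every state, and $N$ enters it only through $\kappa$.

## 4. Analytical results

### 4.1. Build-up of the relative phase

We solve (9) by comparison with a matrix of the kind used for high-gain observers in control theory [17]. Take the basis $\mathbf e_1=\boldsymbol\omega/\omega$, $\mathbf e_2=\mathbf e_1\times\mathbf e_y$, $\mathbf e_3=\mathbf e_y$, and set
$$K=\frac{k}{2\kappa}\begin{pmatrix}1&0&0\\0&2&k/\omega\\0&k/\omega&2+k^2/\omega^2\end{pmatrix},\qquad k=4\left(\kappa+\frac1t\right). \tag{10}$$
Direct calculation shows that
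$$AK+KA^{\mathsf T}+kK=2\kappa K\Pi K,\qquad K\ge \frac{k}{2\kappa},\qquad k\,\partial_kK\le4K .$$
Since $4\dot k=-(k-4\kappa)^2$, it follows that
$$\dot K-AK-KA^{\mathsf T}-2\kappa(K+1-K\Pi K)\ \ge\ \frac{4\dot k+k^2-2\kappa k-4\kappa^2}{k}\,K=\frac{6\kappa k-20\kappa^2}{k}\,K>0 .$$

The difference $V=K-p$ therefore satisfies $\dot V\ge BV+VB^{\mathsf T}$, where $B=A+\kappa-\kappa(K+p)\Pi$. Such an inequality preserves positivity. Moreover $V$ is positive at short times, because $K$ diverges there. Thus $p\le K$ for all $t>0$.

Finally, $\operatorname{tr}C=j+n_{\rm ex}(j+|\mathbf m|)\ge Rn_{\rm ex}$. We obtain our main result,
$$\boxed{\ \mathbb E\,n_{\rm ex}(t)\le\frac{2}{\eta}\left(1+\frac1{\kappa t}\right)\left[5+\frac{16}{\omega^2}\left(\kappa+\frac1t\right)^2\right]\ } \tag{11}$$
for every $N$, every initial state and every $t>0$.

For $\omega\gg\kappa$ the bound tends to about $10/\eta$ atoms, however large the condensates are. By (3), $1-g$ is then typically at most of order $1/(\eta N)$ whenever both modes are macroscopically occupied.

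We next show that (11) has the correct time scale. Define
$$G=\mathbb E|\mathbf m|^2/j^2,\qquad t_1=(\Gamma N^2)^{-1},\qquad t_2=(\Gamma N^2\omega^2)^{-1/3}.$$
For the initial state of [5], a number state with $N/2$ atoms in each mode, we claim that for $\kappa t\le1$
$$G=O(t/t_1), \tag{12a}$$
$$G=\tfrac12+O\!\left(\kappa t+\frac{t_1}{\eta t}+(t/t_2)^{3/2}\right)\qquad(t\ge t_1), \tag{12b}$$
$$G=1-\eta^{-1}\,O\!\left(t_1/t+(t_2/t)^3\right). \tag{12c}$$
The implied constants are absolute.

Equation (12c) follows from (11). For (12a), we apply (7) to $|\mathbf m|^2$, which starts at zero. The Hamiltonian drops out, the remaining drift of $\mathbf m$ is $O(\Gamma N^2)$, and its noise coefficients are $O(\sqrt\Gamma N^2)$. Hence $d\,\mathbb E|\mathbf m|^2/dt=O(\Gamma N^4)$.

For (12b), note that initially $\langle J_y^2\rangle=j(j+1)/2$. Equations (5) and (6) give $\|\mathcal L^\dagger J_y^2\|\le2R^2(\omega+\kappa)$. Together with $p\le K$, this yields
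$$\mathbb E(m_x^2+m_z^2)=j(j+1)-\mathbb E\langle J_y^2\rangle-\mathbb E\operatorname{tr}\Pi C=j^2\left[\tfrac12+O\!\left(\frac1N+\kappa t+\omega t+\frac{t_1}{\eta t}\right)\right]. \tag{13}$$

It remains to show that $m_y$ is small. We use the Heisenberg picture of the atoms and the vacuum input fields $\mathcal A_l$ [18], with auxiliary vacuum fields if $\eta<1$. Let $f=\operatorname{sgn}m_y(t)$, regarded as a function of the photocurrents. It commutes with $\mathbf J(t)$, and $Z=fJ_y(t)$ satisfies $\langle Z\rangle=\mathbb E|m_y(t)|$ and $\|Z\|\le j$. Let $Z_s$ be the vacuum average of $Z$ over the fields arriving after time $s$. Define
$$\ell(s)=\max_{|\mathbf r|=1}\big\|[\mathbf r\cdot\mathbf J(s),Z_s]\big\|,$$
so that $\ell(t)\le j$.

If $\mathbf r$ rotates according to $\dot{\mathbf r}=\boldsymbol\omega\times\mathbf r$, the Hamiltonian term in (5) cancels and
$$X(s)=X(t)-\Gamma\int_s^t\left[\tfrac12\{J_z,X\}-j(j+1)r_z-X\right]du-M,$$
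where $M=\int_s^t\sum_l[X,L_l]\,d\mathcal A_l^\dagger+\text{H.c.}$ We commute this equation with $Z$ and average over the fields arriving after $s$.

By (6), the average of $M^2$ is at most $\Gamma R^2t$. The Cauchy–Schwarz inequality then bounds the contribution of $M$ by $2jR\sqrt{\Gamma t}$. In the integrand $Z$ may be replaced by $Z_u$, which gives at most $\Gamma(2j+1)\ell(u)=2\kappa\ell(u)$. Grönwall's inequality yields
$$\ell(s)\le j\left(1+2R\sqrt{\Gamma t}\right)e^{2\kappa t},$$
independently of $\boldsymbol\omega$.

Now replace $H_A$ by $\alpha H_A$, keeping the function $f$ fixed. At $\alpha=0$, equation (4) and the initial state are real in the number basis, whereas $J_y$ is imaginary. Then $m_y=0$ for every record, and $\langle Z\rangle=0$. Since $\partial_\alpha\langle Z\rangle=i\int_0^t\langle[\boldsymbol\omega\cdot\mathbf J(s),Z]\rangle ds$, integration up to $\alpha=1$ gives
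$$\mathbb E|m_y(t)|\le j\,\omega t\left(1+2R\sqrt{\Gamma t}\right)e^{2\kappa t}. \tag{14}$$
For $t\ge t_1$ we have $1/N\le2\kappa t$ and $\omega t\le(t/t_2)^{3/2}$. Equations (13) and (14), with $m_y^2\le j|m_y|$, now prove (12b).

At fixed $\eta$, a time of order $t_*=\max(t_1,t_2)$ is thus both necessary and sufficient to establish the phase, provided that $\kappa t_*\ll1$. This condition means $N\gg1$ and $\omega\gg\sqrt N\,\Gamma$, and it includes the whole running regime.

When $t_1\ll t_2$, the coherence grows in two steps, with a plateau at $G=1/2$. The currents first fix $J_x$ and $J_z$ but leave the sign of $J_y$ open, an ambiguity known from counting measurements [2, 3]. Equation (14) shows how long the precession needs to resolve it.

### 4.2. Running and trapped phase

Merkel *et al.* [19] observed that enough collective dephasing turns the phase-space equation for collective decay into a true Fokker–Planck equation. In the Bragg model, $L_1$ supplies this dephasing. We use the Husimi function, which is positive even for number states.

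Let $|\zeta\rangle=e^{\zeta J_+}|j,-j\rangle$ and $h=1+|\zeta|^2$. The corresponding unit vector $\mathbf s$ has $s_x-is_y=2\zeta/h$ and $s_z=1-2/h$. On $|\zeta\rangle$, the operators $J_+$, $J_z+j$ and $J_-$ act as $\partial_\zeta$, $\zeta\partial_\zeta$ and $N\zeta-\zeta^2\partial_\zeta$. Using $(J_z+j)^2+J_+J_-=(N+1)(J_z+j)$, we find that $q=\mathbb E\langle\zeta|\rho|\zeta\rangle$ obeys
$$\dot q=\Gamma h\,\partial_\zeta\partial_{\zeta^*}q+\left\{(i\omega_z-\kappa)\zeta\partial_\zeta q+\tfrac i2\omega_x\left[(1-\zeta^2)\partial_\zeta+N\zeta\right]q+\text{c.c.}\right\}.$$
The probability density $Q=(N+1)q/(\pi h^{N+2})$ therefore satisfies, exactly,
$$\dot Q=-\partial_\zeta(vQ)-\partial_{\zeta^*}(v^*Q)+\Gamma\,\partial_\zeta\partial_{\zeta^*}(hQ),\qquad v=-(\kappa+i\omega_z)\zeta-\tfrac i2\omega_x(1-\zeta^2). \tag{15}$$
On the unit sphere, the diffusion generator is $\tfrac12\Gamma(1-s_z)\nabla^2$.

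We write $\langle\cdot\rangle_Q$ for averages over the Husimi function of the conditional state. Its density is at most $N+1$ times the uniform one, and it has the standard moments
$$\langle\mathbf s\rangle_Q=\frac{\mathbf m}{j+1},\qquad 4\langle J_x^2\rangle=(N+2)(N+3)\langle s_x^2\rangle_Q-(N+2). \tag{16}$$

To linearize the drift, define
$$\Lambda=\lambda+i\omega_{\rm osc}=\sqrt{(\kappa+i\omega_z)^2-\omega_x^2},\qquad \zeta_0=\frac{-i\omega_x}{\kappa+i\omega_z+\Lambda},\qquad w=\frac{\zeta-\zeta_0}{1+\zeta_0\zeta}, \tag{17}$$
with $\lambda\ge0$. We exclude the single point $\Lambda=0$. The zeros of $v$ are $\zeta_0$ and $-1/\zeta_0$, and $v'(\zeta_0)=-\Lambda$. In the new variable the drift is therefore $\dot w=-\Lambda w$.

The matrix of the Möbius map $\zeta\mapsto w$ has singular values $|1\pm i\zeta_0|$. The map changes distances on the sphere by factors between $1/\chi$ and $\chi$, where $\chi\ge1$ is their ratio:
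$$\chi^2=\left[(\kappa+|\omega_x|)^2+\omega_z^2\right]/|\Lambda|^2 .$$
Let $\mathbf n$ be the unit vector corresponding to $w$. On its sphere, the generator of (15) is
$$\mathcal G=-\Lambda w\partial_w-\Lambda^*w^*\partial_{w^*}+D\nabla^2,\qquad \frac{\Gamma(1-s_z)}{2\chi^2}\le D\le\Gamma\chi^2 . \tag{18}$$

*Running phase.* Let $\mathbf n_t=\langle\mathbf n\rangle_Q$ at time $t$ in a single run, and let $\mathcal R_u$ be the rotation by $\omega_{\rm osc}u$ about the polar axis. The part of the drift proportional to $\lambda$ has speed at most $\lambda$, and $\nabla^2\mathbf n=-2\mathbf n$. Given the record up to $t$, the mean of $\mathbf n_{t+u}$ thus lies within $(\lambda+2\Gamma\chi^2)u$ of $\mathcal R_u\mathbf n_t$.

A variance is half the mean squared distance between two independent samples, so
$$1-|\mathbf n_t|^2\le\chi^2\left(1-|\langle\mathbf s\rangle_Q|^2\right)\le4\chi^2(1+n_{\rm ex})/N .$$
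Expanding the square and using $|\mathbf n_{t+u}|\le1$, we obtain
$$\mathbb E|\mathbf n_{t+u}-\mathcal R_u\mathbf n_t|^2\le\frac{4\chi^2}{N}\left[1+\mathbb En_{\rm ex}(t)\right]+(2\lambda+4\Gamma\chi^2)\,u. \tag{19}$$
Once the phase is established, individual runs therefore oscillate at $\omega_{\rm osc}$ over intervals short compared with $1/\lambda$ and $1/(\Gamma\chi^2)$.

*Trapped phase.* Put $y=(1+n_3)/2$ and $\varphi=-\ln(1-y+\epsilon)$ with $\epsilon>0$. Then $\nabla^2\varphi=\partial_y[y(1-y)\partial_y\varphi]\le1$, and so
$$\mathcal G\varphi\le-2\lambda y\,\frac{1-y}{1-y+\epsilon}+\Gamma\chi^2 .$$
The density of $y$ is at most $(N+1)\chi^2$, so initially $\langle\varphi\rangle_Q\le1+\ln[(N+1)\chi^2]$. We integrate over time and let $\epsilon\to0$. If $\mathbf s_0$ corresponds to $\zeta_0$, then $|\mathbf s-\mathbf s_0|^2\le4\chi^2y$. For $\lambda>0$ and any initial state, this gives
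$$\frac1t\int_0^t\mathbb E\big\langle|\mathbf s-\mathbf s_0|^2\big\rangle_Q\,dt'\le\frac{2\chi^2}{\lambda}\left(\Gamma\chi^2+\frac{1+\ln[(N+1)\chi^2]}{t}\right). \tag{20}$$
The state is thus trapped at $\mathbf s_0$ whenever $\lambda\gg\Gamma\chi^4$.

Equation (20) also covers small $\omega$, where (11) becomes weak. For $\omega\le\kappa/2$ we have $\chi^2\le3$ and $\lambda\ge\sqrt3\,\kappa/2$. Equation (16) gives $n_{\rm ex}\le(j+1)\langle|\mathbf s-\mathbf s_0|^2\rangle_Q$, so the long-time average of $\mathbb En_{\rm ex}$ is below 32. For $\omega\ge\kappa/2$, equation (11) bounds it by $138/\eta$. Hence *the long-time average of $\mathbb En_{\rm ex}$ is at most $138/\eta$ for all parameter values and all $N$.*

By (17), $\omega_{\rm osc}^2-\lambda^2=\omega^2-\kappa^2$. The trapping rate exceeds the oscillation frequency precisely when
$$N>N_{\rm tr}=2\omega/\Gamma-1. \tag{21}$$
For $\omega_z=0$ this is a sharp threshold, below which $\lambda$ vanishes. Otherwise it is a crossover.

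These formulas account for both examples of [5]. There $N=100$, $\omega_0=2\pi/t_0$ and $\gamma=10^5/t_0$, and we take $\Omega_1=\Omega_2=10^3/t_0$. Evaluating the closed expressions gives:

| $\Delta$ | $N_{\rm tr}$ | $\omega_{\rm osc}t_0$ | $\lambda t_0$ | $t_*/t_0$ | Behaviour found in [5] |
|---|---|---|---|---|---|
| $100\gamma$ | $6.3\times10^3$ | 6.29 | 0.003 | 0.11 | running |
| $10\gamma$ | 65 | 2.5 | 8.1 | 0.02 | trapped |

In the second case the phase at the fixed point is $\arg[(\zeta_0-1)/(\zeta_0+1)]\approx\pi+0.63$. The dependence on atom number is essential. With $N=10^4$, the parameters of the first row give $\lambda t_0\approx7.8$ and a trapped phase.

### 4.3. Interferometric sensitivity

Consider the two-pulse interferometer of [4, 5]. A first pulse of duration $\tau$ establishes the phase. A dark interval applies $e^{-i\theta J_{\rm p}}$, and a second pulse reads out $\theta$. The pulse parameters are assumed known. We measure sensitivity by the Fisher information $F$. Shot noise corresponds to $F=N$, and the Heisenberg limit to $F=N^2$.

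For any readout, $F$ is at most four times the mean conditional variance of $J_{\rm p}$ after the first pulse [20]. An inefficient record is a noisy copy of the ideal one, so it suffices to take $\eta=1$. Since $J_{\rm p}$ lies in the measured plane, $p\le K$ gives
$$F\le8(N+1)\left(1+\frac1{\kappa\tau}\right). \tag{22}$$
For $\kappa\tau\gtrsim1$, the detection of [5] therefore cannot improve on shot-noise scaling, whatever the initial state. The currents reveal the population difference, and this removes the number fluctuations that a sharper phase requires.

From now on we take $\Omega_1=\Omega_2$, so that $J_{\rm p}=J_x$. We also suppose that the light shift $\Omega^2/\Delta$ in (2) is cancelled, for example by a far-detuned auxiliary beam pair. Then $H_A=\hbar\omega_0J_x$, and we take $\omega_0>0$. For the equal-number initial state, $p_{xx}(0)=0$ and (9) gives $\dot p_{xx}\le2\kappa(1+p_{xx}-p_{xx}^2)$. Thus
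$$F\le(1+\sqrt5)(N+1)\qquad\text{for every }\tau. \tag{23}$$

We now change only the detection. The outgoing beams are mixed on a balanced beam splitter, whose ports carry $L_1$ and $L_2$. The local oscillator at the second port is shifted by $\pi/2$, so that $L_2=i\sqrt\Gamma J_-$. The master equation, and hence (15), is unchanged.

We show that, for $\eta=1$ and almost every $\theta$, the Fisher information of the photocurrents converges, as the second pulse is lengthened, to
$$F_\infty=4\,\mathbb E\langle J_x^2\rangle_\tau . \tag{24}$$
This is the most that any readout could give. We then show that throughout the running regime $\omega_0>\kappa$,
$$\boxed{\ F_\infty\ge\frac{N^2}{12}\left(\frac{\omega_0-\kappa}{\omega_0+\kappa}\right)^3\left(1-e^{-6\Gamma\tau}\right)-O(N)\ } \tag{25}$$
with an absolute implied constant.

The derivation of (24) starts from the reality property that underlies the optimality conditions of Mattes *et al.* [15]. In their setting the record accumulates information indefinitely, so what remains in the atoms can be neglected. Here the total information is finite, and we must show that none of it stays behind. For this we adapt the area-contraction method used for the purification of quantum trajectories [21].

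Choose the phases of the $J_z$ eigenstates so that $iJ_-$ is a real matrix. Then $iJ_x$ is real, and so is its null vector, the initial state. The Kraus operator $T$ of a record $Y$ solves
$$dT=\Big(-i\omega_0J_x-\tfrac12\sum_lL_l^\dagger L_l\Big)T\,dt+\sum_lL_lT\,dY_l,\qquad T(0)=1,$$
and is also real. For a state $\psi$, the record has density $|T\psi|^2$ relative to Wiener measure [16]. Under this measure, whose average we denote by $\mathbb E_0$, the matrix $T^{\mathsf T}T$ is a martingale with mean 1.

The state $\psi$ after the first pulse is therefore real. So are $\psi_\theta=e^{-i\theta J_x}\psi$ and its derivative $\psi_\theta'$. The Fisher information of the second record is
$$4\,\mathbb E_0\frac{(T\psi_\theta\cdot T\psi_\theta')^2}{|T\psi_\theta|^2}=4\langle J_x^2\rangle-4\,\mathbb E_0\frac{|T\psi_\theta\wedge T\psi_\theta'|^2}{|T\psi_\theta|^2}, \tag{26}$$
where $|\phi\wedge\phi'|$ is the area spanned by two vectors.

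To see that areas contract, fix a duration $\tau_0>0$ and real orthonormal vectors $\phi,\phi'$. Then
$$\mathbb E_0|T\phi\wedge T\phi'|\le\tfrac12\mathbb E_0\left(|T\phi|^2+|T\phi'|^2\right)=1.$$
Suppose equality holds. Then $T\phi\cdot T\phi'=0$ almost surely at $\tau_0$, and by the martingale property at all earlier times.

Consider the real symmetric matrices $S$ for which $T\phi\cdot ST\phi'$ vanishes on $[0,\tau_0]$. They form a linear space containing the identity. The Itô noise terms must vanish too, so this space is closed under $S\mapsto L_l^{\mathsf T}S+SL_l$. With $l=1$ we generate all powers of $J_z$, and hence all diagonal matrices. With $l=2$, the matrix $S_{m,m'}=|m\rangle\langle m'|+|m'\rangle\langle m|$, for $m<j$, maps to a nonzero multiple of $S_{m+1,m'}$ plus a multiple of $S_{m,m'+1}$. Induction on $m-m'$ gives all real symmetric matrices. But $S=\phi\phi'^{\mathsf T}+\phi'\phi^{\mathsf T}$ violates the condition at time zero.

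The inequality is thus strict. By compactness, it holds with a constant $c_0<1$ for all pairs. Successive intervals are independent under $\mathbb E_0$, so mean areas shrink at least by $c_0^{\,n}$ after a time $n\tau_0$. In particular $\mathbb E_0[\sigma_1\sigma_2]\to0$, where $\sigma_{1,2}$ are the two largest singular values of $T$.

Let $I(T)$ be the integral over $\theta\in[0,2\pi]$ of the last fraction in (26), taken as zero where $T\psi_\theta=0$. The fraction is at most $|T\psi_\theta'|^2$. By analyticity, $T\psi_\theta$ either has finitely many zeros or vanishes identically, together with $T\psi_\theta'$. Dominated convergence then shows that $I$ is continuous. It is also homogeneous of degree two, and it vanishes on matrices of rank one. By compactness, for each $\epsilon>0$ there is a constant $c_\epsilon$ such that
$$I(T)\le\epsilon\operatorname{tr}T^{\mathsf T}T+c_\epsilon\,\sigma_1\sigma_2 .$$
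Hence $\mathbb E_0I\to0$. By bounded convergence, this remains true after averaging over the first record. Fisher information cannot decrease when the record is lengthened, so (24) follows for almost every $\theta$.

We turn to (25). For $\omega_0>\kappa$, we have $\lambda=0$, $|\zeta_0|=1$ and $\chi^2=(\omega_0+\kappa)/(\omega_0-\kappa)$. The drift in (18) conserves
$$n_3=\frac{-4\operatorname{Re}\zeta_0\,\operatorname{Re}\zeta}{|\zeta-\zeta_0|^2+|1+\zeta_0\zeta|^2}.$$
Up to a sign, this is $s_x$ times the local scale factor of the Möbius map, so $|n_3|\le\chi|s_x|$. From (18),
$$\mathcal Gn_3^2=D\,(2-6n_3^2)\ge\Gamma\chi^{-2}(1-s_z)-6\Gamma\chi^2n_3^2 .$$

To bound the mean of $s_z$, apply (5) to $J_y$. Using $\|\{J_z,J_y\}\|\le j^2$, $\Gamma/\omega_0<2/(N+1)$ and (16), we find
$$\mathbb E\langle s_z\rangle_Q\le\tfrac12+O(1/N)-\omega_0^{-1}\frac{d}{dt}\mathbb E\langle s_y\rangle_Q .$$
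We combine the two inequalities and integrate with the factor $e^{-6\Gamma\chi^2(\tau-t)}$. After integration by parts, the derivative term contributes at most $2\Gamma/\omega_0=O(1/N)$. Therefore
$$\mathbb E\langle s_x^2\rangle_Q\ge\chi^{-2}\,\mathbb E\langle n_3^2\rangle_Q\ge\frac{1-e^{-6\Gamma\tau}}{12\chi^6}-O(1/N).$$
Equations (16) and (24) now give (25).

The initial state entered (24) and (25) only through being pure and real. Both therefore also hold for an unentangled condensate with equal mean populations, so the enhancement is generated by the measurement itself.

For $\omega_0<\kappa$, the point $\mathbf s_0$ has no $x$ component. Equations (16) and (20) then show that $F_\infty$, averaged over long preparation times, is $O(N)$ at fixed $\omega_0/\kappa$. The threshold (21) thus also separates Heisenberg scaling from shot-noise scaling.

## 5. Concluding remarks

We have proved that homodyne monitoring of the Bragg beams brings any initial state to a single coherent condensate, apart from a mean number of atoms that does not grow with $N$. The build-up time is fixed by matching bounds. Running and trapping are governed by one complex rate $\Lambda$, which depends on atom number. The quantum enhancement anticipated in [5] is limited to a constant factor with the quadratures used there, and reaches Heisenberg scaling when one of them is changed.

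These statements concern the two-mode model with equal scattering rates, without collisions or atom loss. The results on build-up and trapping hold at any nonzero detection efficiency. Equation (25) requires ideal detection and a cancelled light shift. It describes local sensitivity, and we have not bounded the required readout time uniformly in $N$. Finding that time, and the best sensitivity at $\eta<1$, remain open problems.

## References

[1] Javanainen J and Yoo S M 1996 *Phys. Rev. Lett.* **76** 161

[2] Castin Y and Dalibard J 1997 *Phys. Rev.* A **55** 4330

[3] Cable H, Knight P L and Rudolph T 2005 *Phys. Rev.* A **71** 042107

[4] Saba M *et al.* 2005 *Science* **307** 1945

[5] Lee M D, Rist S and Ruostekoski J 2012 arXiv:1204.4682

[6] Caprotti A, Barbiero M, Tarallo M G, Genoni M G and Bertaina G 2024 *Quantum Sci. Technol.* **9** 035032

[7] Amorós-Binefa J and Kołodyński J 2024 arXiv:2403.14764

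[8] Li Z, Delmonte A and Fazio R 2026 arXiv:2604.21574

[9] Jackson C S and Caves C M 2021 arXiv:2107.12396

[10] Iemini F *et al.* 2018 *Phys. Rev. Lett.* **121** 035301

[11] Carollo F and Lesanovsky I 2022 *Phys. Rev.* A **105** L040202

[12] Cabot A, Carollo F and Lesanovsky I 2024 *Phys. Rev. Lett.* **132** 050801

[13] O'Connor E, Montenegro V, Albarelli F, Paris M G A, Bayat A and Genoni M G 2025 arXiv:2508.15448

[14] Jirasek M, Lesanovsky I and Noel V 2026 arXiv:2609.26462

[15] Mattes R, Cabot A, Carollo F and Lesanovsky I 2025 arXiv:2505.08756

[16] Wiseman H M and Milburn G J 2009 *Quantum Measurement and Control* (Cambridge: Cambridge University Press)

[17] Gauthier J P, Hammouri H and Othman S 1992 *IEEE Trans. Autom. Control* **37** 875

[18] Gardiner C W and Collett M J 1985 *Phys. Rev.* A **31** 3761

[19] Merkel K, Link V, Luoma K and Strunz W T 2020 arXiv:2006.03264

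[20] Braunstein S L and Caves C M 1994 *Phys. Rev. Lett.* **72** 3439

[21] Benoist T, Fraas M, Pautrat Y and Pellegrini C 2021 *Ann. Henri Poincaré* **22** 347
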